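\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RL}{L_{\RR}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Cellular resolutions for Cohen--Macaulay toric ideals]
  {Cellular free resolutions for Cohen--Macaulay toric ideals}
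\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D02; 13C14, 14M25, 57Q10}

\begin{abstract}
  Berkesch, Cranton Heller, Smith, and Yang resolve the normalization of a
  toric ring by labeling the cells of a real torus. We prove that a toric ring
  itself has a characteristic-free resolution of this kind, for some choice of
  monomial generators, if and only if it is Cohen--Macaulay over every field.
  The same holds for monomial modules, and the number of generators to be added
  to a given list is bounded in terms of the Krull dimension. For a class
  containing all normalizations and all simplicial Cohen--Macaulay toric rings,
  no generator is added and the labeling has a closed formula.
\end{abstract}

\maketitle

\section{Overview}

\noindent
A cellular free resolution \cite{BS98} records the syzygies of a module in a
labeled cell complex. For a toric ideal of codimension $d$, a natural space to
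label is a real torus of dimension $d$. Such tori support the resolutions of
unimodular Lawrence ideals in \cite{BPS01} and the resolutions by line bundles
in \cite{HHL24}. Berkesch, Cranton Heller, Smith, and Yang
\cite[Theorem~1.1]{BCSY25} prove that they support a resolution of the
normalization of every toric ring. This leaves open which other modules, and in
particular which nonnormal toric rings, can be resolved on a torus. A
resolution of length $d$ forces the module to be Cohen--Macaulay. We show that,
for characteristic-free resolutions and up to the choice of generators of the
ring, there is no other obstruction.

Let $S := \kk[x_1, \dotsc, x_n]$ for a field $\kk$, and let $L \subseteq \ZZ^n$
be a lattice of rank $d$ and corank $r := n-d$. Write $I_L$ for its lattice
ideal, $\RL \subseteq \RR^n$ for its real span, and
$\eta \colon \ZZ^n \to \Gamma := \ZZ^n/L$ for the quotient map, which grades
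$S$. A compatible $\ZZ^n$-stratification $\psi \colon \RL \to \ZZ^n$, in the
sense of \cite[\S2]{BCSY25}, determines a free complex
$F_\psi \otimes_{S[L]} S$ with one summand for each cell of the torus $\RL/L$;
see Definition~\ref{d:strat}.

A \emph{staircase} for $L$ is a set $U = G + L + \NN^n$, where
$G \subset \ZZ^n$ is finite and nonempty. The set $\eta(U)$ spans an
$S$-submodule $M(U)$ of the group algebra $\kk[\Gamma]$, of Krull dimension
$r$, and every nonzero finitely generated graded submodule arises in this way.
The staircase $L + \NN^n$ gives $S/I_L$. When $L$ is saturated, the staircase
$\ZZ^n \cap (\RL + \RR^n_{\geq 0})$ gives the normalization of $S/I_L$. We call
$U$ \emph{toroidal} if there is a compatible $\ZZ^n$-stratification $\psi$ on a
polyhedral decomposition of $\RL$ such that $F_\psi \otimes_{S[L]} S$ is a
graded resolution of $M(U)$ over every field.

To change generators, choose $a_1, \dotsc, a_N \in \NN^n$ and define
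$\pi \colon \ZZ^n \times \ZZ^N \to \ZZ^n$ by
$\pi(u,j) := u + \sum_\alpha j_\alpha a_\alpha$. The set $U' := \pi^{-1}(U)$ is
a staircase for the lattice $L' := \pi^{-1}(L)$, and we call it an
\emph{extension of $U$ by $N$ variables}. Over $S' := S[y_1, \dotsc, y_N]$, the
module $M(U')$ is just $M(U)$ with $y_\alpha$ acting as $x^{a_\alpha}$, and
$S'/I_{L'} \cong S/I_L$. Thus an extension changes neither the ring nor the
module. Our main result is the following characterization.

\begin{theorem}
  \label{t:main}
  For a staircase $U$ for a lattice of corank $r$, the following are
  equivalent.
  \begin{enumerate}
  \item[(a)] The module $M(U)$ is Cohen--Macaulay over every field.
  \item[(b)] Some extension of $U$ is toroidal.
  \item[(c)] Some extension of $U$ by at most $(r+3)^2+1$ variables is
    toroidal.
  \end{enumerate}
\end{theorem}

\noindent
For rings, this becomes an intrinsic statement about semigroups.

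\begin{corollary}
  \label{c:main}
  Let $A$ be an affine semigroup. The ring $\kk[A]$ is Cohen--Macaulay for
  every field $\kk$ if and only if $A$ has a finite generating set
  $\mathcal{G}_0$ with the following property. For every finite set
  $\mathcal{G}_0 \subseteq \mathcal{G} \subseteq A$, with lattice of relations
  $L$, there is a compatible stratification $\psi$ on $\RL$ such that
  $F_\psi \otimes_{S[L]} S$ resolves $S/I_L \cong \kk[A]$ over every field.
\end{corollary}

\subsection*{Resolutions without new variables}

For many modules no extension is needed. Let $C$ be the image of
$\RR^n_{\geq 0}$ under $\eta_\RR \colon \RR^n \to \RR^n/\RL$, and choose a
partition $\{1, \dotsc, n\} = E \sqcup Y$ with
$\eta_\RR(\RR^E_{\geq 0}) = C$. Adapting the terminology of \cite{BG03}, we
call $U$ \emph{conic over $E$} if, for each $q \in \ZZ^Y$, there is a vector
$\beta_q \in \RR^n/\RL$ such that
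\begin{equation}
  \label{e:conic}
  u \in U \iff \eta_\RR(u) \in \beta_q + C
  \qquad \text{for all $u \in \ZZ^n$ with $u_Y = q$.}
\end{equation}

\begin{theorem}
  \label{t:conic}
  A staircase that is conic over $E$ is toroidal. It is resolved by the
  stratification $\psi(p) := \ceil{p + \delta(p_Y)}$, where
  $\delta \colon \RR^Y \to \RR^E$ is the periodic piecewise-linear map in
  Definition~\ref{d:bent}.
\end{theorem}

\noindent
The case $Y = \varnothing$ and $\delta = 0$ is \cite[Theorem~1.1]{BCSY25}.
Theorem~\ref{t:conic} also covers every Cohen--Macaulay $M(U)$ when $C$ is
simplicial, as well as some rings that are neither normal nor simplicial; see
Corollary~\ref{c:simp} and Example~\ref{x:square}.

\subsection*{Relation to earlier work}

Borisov and Han \cite{BH25} also prove that the ceiling function resolves the
normalization. Favero and Sapronov \cite{FS24} compute the Betti numbers of the
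minimization of the complex in \cite{HHL24}, and Han \cite{Han26} describes its
differentials. These results refine the resolution without changing the module.
The closest enlargement of the class of modules that we know is due to Yang
\cite{Yan26}, who translates the ceiling function by a constant vector and uses
it to resolve a family of Cohen--Macaulay modules over Lawrence ideals.
Constant translates are the case $Y = \varnothing$ of Theorem~\ref{t:conic},
and a nonlinear ceiling for the diagonal of $\mathbb{P}^2$ appears in
\cite[\S5]{BCSY25}. Constant translates reach only conic modules, and even a
normal toric ring can have Cohen--Macaulay divisorial ideals that are not conic
\cite{Bae02}. Theorem~\ref{t:main} applies to these ideals. The hull complex of
\cite{BS98} resolves nonnormal toric rings, but its dimension is not controlled
by $d$ and it need not be a manifold.

Our proof uses the correspondence between duality of free resolutions and
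topological duality of their supports, for which we credit \cite{Mil98}; see
also \cite{Flo07}. In form, Theorem~\ref{t:main} resembles the theorem of
Migliore and Nagel \cite{MN13}, who answer a linkage question for
Cohen--Macaulay ideals after enlarging the ambient space. The methods are
unrelated.

\subsection*{Scope}

We do not know whether the new variables in Theorem~\ref{t:main} are ever
necessary. The resolutions are generally not minimal, and the one in
Theorem~\ref{t:main} depends on a map, produced in Proposition~\ref{p:thick},
for which we have no formula. Some toric rings are Cohen--Macaulay only in
certain characteristics \cite{TH86}. They have no toroidal extension, and we do
not address whether they can be resolved on a torus over a single field.

\subsection*{Conventions}

Lattices need not be saturated. Inequalities, floors, and ceilings of vectors
are taken componentwise. For an index set $I$, we write $u_I$ for the
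projection of $u$ to $\RR^I$ and $e_I$ for the sum of the standard basis
vectors $e_i$ with $i \in I$. A space is \emph{acyclic} if it has the homology
of a point over every field, or equivalently over $\ZZ$. The empty space is not
acyclic. We abbreviate `piecewise-linear' to `PL.'

\subsection*{Outline}

Section~\ref{s:strat} sets up the cellular complexes and makes two reductions.
Section~\ref{s:conic} proves Theorem~\ref{t:conic}. Section~\ref{s:core}
attaches a cubical complex to a Cohen--Macaulay module and uses it to realize
the module on both a closed and an open thickening of the torus.
Section~\ref{s:grid} places one of these two thickenings on each handle of a
larger torus and proves Theorem~\ref{t:main}.

\section{Stratifications and extensions}
\label{s:strat}

\noindent
This section recalls the construction in \cite[\S2]{BCSY25}, in a form that
allows locally closed supports. It then shows that extensions of toroidal
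staircases are toroidal and that units may be ignored.

\subsection*{Cellular complexes on locally closed sets}

Let $B$ be a closed cube, possibly a point, and let $L$ act on the first factor
of $\RL \times B$. Fix an $L$-equivariant, locally finite decomposition of
$\RL \times B$ into convex polytopes, with equivariant orientations and
incidence numbers $\varepsilon(\sigma, \tau)$. Let $Z$ be a locally closed,
$L$-invariant union of open cells.

\begin{definition}
  \label{d:strat}
  A \emph{stratification} on $Z$ is a map $\psi \colon Z \to \ZZ^n$ that is
  constant on open cells, satisfies $\psi(p+v) = \psi(p) + v$ for $v \in L$,
  and is \emph{continuous}, meaning that each $p \in Z$ has a neighborhood in
  $Z$ on which $\psi \geq \psi(p)$. The $\Gamma$-graded free $S$-complex $F(Z)$
  has one generator $[\sigma]$ for each $L$-orbit of open cells
  $\sigma \subseteq Z$. This generator has homological degree $\dim \sigma$ and
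  degree $\eta(\psi(\sigma))$, and
  \[
    \partial [\sigma] := \sum_{\tau \subseteq Z} \varepsilon(\sigma, \tau) \,
    x^{\psi(\sigma) - \psi(\tau)} \, [\tau] \, .
  \]
\end{definition}

When $Z = \RL$, the map $\psi$ is a compatible $\ZZ^n$-stratification and
$F(Z) = F_\psi \otimes_{S[L]} S$. In general, set
$Z_{\leq u} := \{p \in Z \mid \psi(p) \leq u\}$ and
$Z_{\geq u} := \{p \in Z \mid \psi(p) \geq u\}$. The first is closed in $Z$ and
the second is open in $Z$.

\begin{remark}[Graded pieces]
  \label{r:graded}
  The degree $\eta(u)$ part of $F(Z)$ has the basis
  $x^{u - \psi(\sigma)}[\sigma]$, where $\sigma$ runs over the cells in
  $Z_{\leq u}$. When $Z$ is closed, this part is the cellular chain complex of
  $Z_{\leq u}$. In that case $F(Z)$ resolves $M(U)$ over every field if and
  only if $Z_{\leq u}$ is acyclic for $u \in U$ and empty for $u \notin U$.
  This is the criterion of \cite{BS98} and \cite[\S2]{BCSY25}.

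  Suppose that $L$ is \emph{positive}, meaning that $L \cap \NN^n = \{0\}$.
  Then $Z_{\leq u}$ and $Z_{\geq u}$ contain finitely many cells. Hence the
  degree $\eta(u)$ part of $F(Z)$ computes the Borel--Moore homology
  $H^{\mathrm{BM}}_*(Z_{\leq u}; \kk)$, and the degree $-\eta(u)$ part of
  $\Hom_S(F(Z), S)$ computes the compactly supported cohomology
  $H^*_c(Z_{\geq u}; \kk)$. The variables act through the closed and open
  inclusions, respectively. In particular, the homology modules do not depend
  on the decomposition. If $Z = Z_1 \times Z_2$, where $Z_2$ is bounded and
  $\psi$ does not depend on the second factor, the K\"unneth formula gives
  \begin{equation}
    \label{e:kunneth}
    H_*\bigl(F(Z)\bigr) \cong
    H_*\bigl(F(Z_1)\bigr) \otimes_\kk H^{\mathrm{BM}}_*(Z_2; \kk) \, .
  \end{equation}
\end{remark}

\subsection*{Two reductions}

Once a resolution on a torus exists, further generators can be added freely.

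\begin{lemma}
  \label{l:more}
  Every extension of a toroidal staircase is toroidal.
\end{lemma}

\begin{proof}
  It suffices to add one variable $y$, acting as $x^a$. Suppose that $\psi$
  resolves $M(U)$. Give $L'_\RR = \RL \oplus \RR \, (-a,1)$ the product cell
  structure, and set
  \[
    \psi'\bigl( (p,0) + t \, (-a,1) \bigr)
    := \bigl( \psi(p) - \floor{t} \, a, \; \ceil{t} \bigr) \, .
  \]
  This is a stratification. Its complex is the tensor product of $F(\RL)$ with
  the Koszul complex on $x^a - y$. This binomial is a nonzerodivisor on
  $M(U)[y]$, with quotient $M(U')$.
\end{proof}

The next lemma reduces Theorem~\ref{t:main} to positive lattices. Choose
$v \in L \cap \NN^n$ with the largest possible support $I$, and let
$\overline{L}$ and $\overline{U}$ be the images of $L$ and $U$ under the
projection $u \mapsto \overline{u}$ that forgets the coordinates in $I$.

\begin{lemma}
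  \label{l:pos}
  The lattice $\overline{L}$ is positive and has corank at most $r$. If $M(U)$
  is Cohen--Macaulay, so is $M(\overline{U})$. If $\overline{U}$ has a toroidal
  extension by $N$ variables, so does $U$.
\end{lemma}

\begin{proof}
  If $w \in L$ and $\overline{w} \geq 0$, then $w + mv \in L \cap \NN^n$ for
  large $m$, so $\overline{w} = 0$. The grading group for $\overline{L}$ is the
  quotient of $\Gamma$ by $\Gamma_I := \eta(\ZZ^I)$. This proves the first
  assertion.

  As $\ZZ^I = \NN^I + \ZZ v$, we have $U = \ZZ^I \times \overline{U}$ and
  $\kk[\Gamma_I] \subseteq S/I_L$. The module $M(U)$ is free over
  $\kk[\Gamma_I]$, and $M(\overline{U})$ is its fiber at the augmentation
  ideal. The fibers of a Cohen--Macaulay module that is flat over a Noetherian
  base are Cohen--Macaulay \cite[Theorem~2.1.7]{BH98}.

  Finally, given a toroidal extension of $\overline{U}$, extend $U$ using the
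  same vectors $a_\alpha$, padded by zeros. The new lattice contains $(v,0)$,
  and forgetting the coordinates in $I$ commutes with the extension. We may
  therefore assume that a stratification $\overline{\psi}$ resolves
  $M(\overline{U})$ itself. Set
  $\psi(p) := (\ceil{p_I}, \overline{\psi}(\overline{p}))$. The set
  $\{p \in \RL \mid \overline{\psi}(\overline{p}) \leq \overline{u}\}$ is
  homeomorphic to the product of $(\overline{L}_\RR)_{\leq \overline{u}}$ with
  a vector space. Sliding each point in the direction $-v$ until
  $p_I \leq u_I$ is a deformation retraction of this set onto
  $(\RL)_{\leq u}$. Remark~\ref{r:graded} now shows that $\psi$ resolves
  $M(U)$.
\end{proof}

\section{Bending the ceiling stratification}
\label{s:conic}

\noindent
In this section, we prove Theorem~\ref{t:conic} by applying the ceiling
function to a periodically bent copy of $\RL$. The lattice $L$ is arbitrary,
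and $U$ is conic over $E$.

A vector $\beta_q$ that satisfies \eqref{e:conic} for $q$ also satisfies it for
$q + v_Y$ whenever $v \in L$. The lattice $\{v_Y \mid v \in L\}$ has finite
index in $\ZZ^Y$, because $\eta_\RR(\RR^E) = \RR^n/\RL$. Hence the next
definition involves finitely many choices.

\begin{definition}
  \label{d:bent}
  Choose vectors $\beta_q$ satisfying \eqref{e:conic} and lifts
  $\delta(q) \in \RR^E$ of $\beta_q$, such that $\delta(q + v_Y) = \delta(q)$
  for all $q \in \ZZ^Y$ and $v \in L$. Triangulate $\RR^Y$ by the hyperplanes
  on which some $q_i$ or some $q_i - q_j$ is an integer. Let
  $\delta \colon \RR^Y \to \RR^E \subseteq \RR^n$ be the extension that is
  affine on each simplex.
\end{definition}

The vertex set of this triangulation is $\ZZ^Y$, and the vertices of each
simplex form a chain.

\begin{proof}[Proof of Theorem~\ref{t:conic}]
  Cut $\RL$ along the preimages of the simplices under $p \mapsto p_Y$, and
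  then along the loci where a coordinate of $p + \delta(p_Y)$ is an integer.
  The pieces are polytopes, and $\psi(p) = \ceil{p + \delta(p_Y)}$ is a
  stratification for this decomposition.

  Fix $u \in \ZZ^n$ and set
  $X := (\RL)_{\leq u} = \{p \in \RL \mid p + \delta(p_Y) \leq u\}$. This space
  is covered by the convex polyhedra $X_\tau := \{p \in X \mid p_Y \in \tau\}$,
  where $\tau$ runs over the closed simplices in $u_Y - \RR^Y_{\geq 0}$. Set
  $g(q) := \eta_\RR(u_E - \delta(q), q)$, which is affine on each $\tau$. For a
  real vector $q \leq u_Y$, there is a point $p \in X$ with $p_Y = q$ if and
  only if $g(q) \in \eta_\RR(\RR^E_{\geq 0}) = C$. For integral $q$,
  condition~\eqref{e:conic} says that this holds if and only if
  $(u_E, q) \in U$.

  We claim that $X_\tau \neq \varnothing$ implies $(u_E, q^*) \in U$, where
  $q^*$ is the largest vertex of $\tau$. Let $\ell$ be a linear form that is
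  nonnegative on $C$ and vanishes on a facet. Since $g(\tau)$ meets $C$, some
  vertex $q$ of $\tau$ has $\ell(g(q)) \geq 0$. Let $w$ be the sum of those
  $e_i$ with $i \in E$ whose images lie on the facet. Then $\eta_\RR(w)$ is in
  the relative interior of the facet, so $g(q) + m \, \eta_\RR(w) \in C$ for
  large $m \in \NN$. By \eqref{e:conic}, we have $(u_E + mw, q) \in U$, and
  hence $(u_E + mw, q^*) \in U$. Applying \eqref{e:conic} again gives
  $\ell(g(q^*)) \geq 0$. As $C$ is full-dimensional and the facet was
  arbitrary, we obtain $g(q^*) \in C$. This proves the claim.

  Let $X'$ be the union of the boxes $[q, u_Y]$ over all integral $q \leq u_Y$
  with $(u_E, q) \in U$. This is the full subcomplex on these vertices $q$, so
  $X' \cap \tau$ is a face of $\tau$. By the claim, it is nonempty exactly when
  $X_\tau$ is. Both $\tau \mapsto X_\tau$ and $\tau \mapsto X' \cap \tau$
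  commute with intersections. Thus $X$ and $X'$ have locally finite covers by
  convex polyhedra with the same nerve, and they are homotopy equivalent by the
  nerve theorem \cite[Theorem~10.6]{Bjo95}. The space $X'$ is star-shaped about
  $u_Y$ when $u \in U$ and is empty otherwise. Remark~\ref{r:graded} completes
  the proof.
\end{proof}

Call $C$ \emph{simplicial} if it is generated by $r$ of the vectors
$\eta_\RR(e_i)$. In this case the classical Cohen--Macaulay criterion by
freeness, as in \cite{GSW76}, gives Theorem~\ref{t:main} with no extension.

\begin{corollary}
  \label{c:simp}
  When $C$ is simplicial, a staircase $U$ is toroidal if and only if $M(U)$ is
  Cohen--Macaulay over some field.
\end{corollary}

\begin{proof}
  A module of codimension $d$ with a free resolution of length $d$ is
  Cohen--Macaulay. Conversely, let $E$ index $r$ generators of $C$. The module
  $M(U)$ is finitely generated over $\kk[x_i \mid i \in E]$, so it is free over
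  this ring when it is Cohen--Macaulay. For $q \in \ZZ^Y$, the slice
  $\{u \in U \mid u_Y = q\}$ spans the part of $M(U)$ whose degrees lie in one
  coset of $\eta(\ZZ^E)$. This is a graded direct summand of rank one, so it is
  generated by a single monomial. Hence the slice equals $w + \NN^E$ for some
  $w$, and \eqref{e:conic} holds with $\beta_q := \eta_\RR(w)$.
\end{proof}

\begin{example}[A nonnormal ring over a square]
  \label{x:square}
  Let $A$ be the semigroup generated by the columns of
  \[
    \begin{bmatrix}
      0 & 2 & 0 & 2 & 1 & 3 \\
      0 & 0 & 2 & 2 & 1 & 1 \\
      2 & 2 & 2 & 2 & 3 & 3
    \end{bmatrix} ,
  \]
  let $L \subset \ZZ^6$ be the kernel of this matrix, and take
  $E := \{1,2,3,4\}$. The cone $C = \{z \mid 0 \leq z_1, z_2 \leq z_3\}$ is not
  simplicial. The group $\Gamma$ consists of the vectors whose entries are all
  even or all odd. Since $(1,1,1) \notin A$, the semigroup is not normal.

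  The first four columns generate all even vectors in $C$. An odd vector lies
  in $(1,0,1) + C$ exactly when $1 \leq z_1 \leq z_3$ and
  $1 \leq z_2 \leq z_3 - 2$. Every odd element of $A$ satisfies these
  inequalities. Conversely, subtracting the fifth column from such a vector if
  $z_1 < z_3$, and the sixth if $z_1 = z_3$, leaves an even vector in $C$. Thus
  $L + \NN^6$ is conic over $E$. As $(1,0,1)$ is half of the second column, the
  ring $S/I_L$ is resolved by
  \[
    \psi(p) = \Bigl\lceil \, p + \tfrac{1}{2}
    \operatorname{dist}(p_5 - p_6, 2\ZZ) \, e_2 \, \Bigr\rceil ,
  \]
  whereas $\ceil{p}$ resolves its normalization.
\end{example}

\section{The core of a Cohen--Macaulay staircase}
\label{s:core}

\noindent
This section constructs a cubical complex on which the ceiling function
resolves both a Cohen--Macaulay module and its dual, and then replaces this
complex by a manifold. Throughout, $L$ is positive and $M := M(U)$ is
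Cohen--Macaulay over every field. Fix a linear form $\deg \colon \ZZ^n \to \ZZ$
that vanishes on $L$ and is positive on each $e_i$. A staircase has finitely
many $L$-orbits of degree below any given bound.

\subsection*{The dual staircase}

For $u \in \ZZ^n$, consider the simplicial complex
\[
  K^u := \bigl\{ I \subseteq \{1, \dotsc, n\} \bigm| u - e_I \in U \bigr\} \, ,
\]
which is void when $u \notin U$. As in \cite[Theorem~9.2]{MS05}, the degree
$\eta(u)$ part of the Koszul complex of $M$ gives
\begin{equation}
  \label{e:tor}
  \Tor_i^S(M, \kk)_{\eta(u)} \cong \widetilde{H}_{i-1}(K^u; \kk) \, .
\end{equation}

\begin{lemma}
  \label{l:dual}
  There is a staircase $U^*$ such that $\Ext^d_S(M, S) \cong M(U^*)$ over every
  field. The module $M(U^*)$ is Cohen--Macaulay and $U^{**} = U$. If $u \in U$
  and $-u \notin U^*$, then $K^u$ is acyclic.
\end{lemma}

\begin{proof}
  Fix $\kk$ and set $\omega := \Ext^d_S(M,S)$. Since $M$ is Cohen--Macaulay of
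  codimension $d$, the functor $\Hom_S(-,S)$ exchanges the minimal free
  resolutions of $M$ and $\omega$. Hence $\omega$ is Cohen--Macaulay, has the
  same support as $M$, and satisfies $\Ext^d_S(\omega, S) \cong M$. The two
  modules therefore have the same associated primes, so each $x_i$ is a
  nonzerodivisor on $\omega$. Thus $\omega$ embeds in
  $\Ext^d_R(\kk[\Gamma], R)$, where $R$ is the Laurent polynomial ring. The
  ring $\kk[\Gamma]$ is the quotient of $R$ by the regular sequence $x^v - 1$,
  where $v$ runs over a basis of $L$, and these elements have degree zero. So
  $\omega$ is a nonzero finitely generated graded submodule of
  $\Ext^d_R(\kk[\Gamma], R) \cong \kk[\Gamma]$. It is therefore $M(U^*)$ for a
  staircase $U^*$.

  The set $U^*$ is determined by the Hilbert function of $\omega$, and hence by
  the alternating sums of the graded Betti numbers of $M$. By \eqref{e:tor},
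  these are Euler characteristics, so $U^*$ does not depend on $\kk$.

  Suppose that $u \in U$ and $K^u$ is not acyclic. Then
  $\Tor_i^S(M,\kk)_{\eta(u)} \neq 0$ for some $i$ and some $\kk$, and so
  $\Tor_{d-i}^S(\omega, \kk)_{-\eta(u)} \neq 0$. Applying \eqref{e:tor} to
  $U^*$ gives $-u \in U^*$.
\end{proof}

\begin{definition}
  The \emph{core} of $U$ is
  $W := \{p \in \RR^n \mid \floor{p} \in U \text{ and } \floor{-p} \in U^*\}$.
  Set $W_{\leq u} := \{p \in W \mid \ceil{p} \leq u\}$ and
  $W_{\geq u} := \{p \in W \mid \ceil{p} \geq u\}$.
\end{definition}

The core is an $L$-invariant subcomplex of the decomposition of $\RR^n$ into
unit cubes. Its vertices have bounded degree, so $W/L$ is compact. The core of
$U^*$ is $-W$.

\begin{example}[The core of a line]
  For $L = \ZZ \, (1,-1)$ and $M = S/\langle x_1 - x_2 \rangle$, we have
  $U = \{u_1 + u_2 \geq 0\}$ and $U^* = \{u_1 + u_2 \geq -1\}$. The core is the
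  zigzag path through the lattice points with coordinate sum $0$ or $1$.
\end{example}

\begin{proposition}
  \label{p:core}
  Let $u \in \ZZ^n$.
  \begin{enumerate}
  \item[(i)] The space $W_{\leq u}$ is acyclic if $u \in U$ and is empty
    otherwise.
  \item[(ii)] The space $W_{\geq u}$ is acyclic if $-u \in U^*$ and is empty
    otherwise.
  \item[(iii)] If $K^w$ is contractible for all $w \in U$ with $-w \notin U^*$,
    then $W$ is contractible.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The emptiness assertions follow from the definition. The space
  $V := U + \RR^n_{\geq 0}$ is the union of the sets
  \[
    V_w := \bigcup_{I \in K^w} [w - e_I, w] \qquad \text{for $w \in U$,}
  \]
  and $W$ is the union of those $V_w$ with $-w \in U^*$. Each $V_w$ is a cone
  with apex $w$. Its base is the union of the faces not containing $w$, and is
  homeomorphic to $K^w$. The largest vertex of each face in the base has
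  smaller degree than $w$. We may therefore build $V$ from $W$ by attaching the
  remaining cones $V_w$ along their bases, in order of increasing degree. By
  Lemma~\ref{l:dual}, each of these bases is acyclic.

  For $u \in U$, attaching only the cones with $w \leq u$ builds
  $V_{\leq u} := \{p \in V \mid p \leq u\}$ from $W_{\leq u}$ without changing
  homology. Since $V_{\leq u}$ is star-shaped about $u$, this proves (i). Under
  the hypothesis of (iii), no attachment changes the homotopy type, so
  $W \simeq V$. Every compact subset of $V$ lies in some $V_{\leq u}$, so $V$
  is contractible.

  For (ii), let $-u \in U^*$. Part (i), applied to $U^*$, shows that
  $\{p \in W \mid p \geq u\}$ is acyclic. For $p \in W_{\geq u}$, the segment
  from $p$ to $\max(p,u)$ lies in the cube $[\floor{p}, \ceil{p}] \subseteq W$,
  and the ceiling is constant along it. These segments give a deformation
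  retraction of $W_{\geq u}$ onto $\{p \in W \mid p \geq u\}$.
\end{proof}

A single new variable secures the hypothesis of part (iii).

\begin{lemma}
  \label{l:one}
  For all sufficiently large $a \in \NN^n$, the extension $U'$ of $U$ by one
  variable $y$, acting as $x^a$, has a contractible core.
\end{lemma}

\begin{proof}
  Write $U = G + L + \NN^n$. For $g \in G$ and
  $I \subseteq \{1, \dotsc, n\}$, the set
  $\{z \in \NN^n \mid g + z - e_I \in U\}$ is closed under adding $\NN^n$ and
  has finitely many minimal elements. Let $m \geq 0$ bound the entries of all
  these minimal elements. If $u = g + z$ with $z \in \NN^n$ and $z_i > m$, then
  $u - e_I \in U$ implies $u - e_i - e_I \in U$, so $K^u$ is a cone with apex
  $i$. Hence $K^u$ is a cone for all $u \in U$ outside finitely many
  exceptional $L$-orbits. Take any $a \neq 0$ so large that $a - u \in U^*$ for
  every exceptional $u$.

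  The lattice $L'$ is positive because $a \neq 0$. A resolution of $M(U')$ is
  obtained by tensoring a resolution of $M$ with the Koszul complex on
  $x^a - y$, which has degree $\eta(a)$. Dualizing it shows that
  $(U')^* = \{w \mid \pi(w) + a \in U^*\}$.

  Let $w \in U'$ satisfy $-w \notin (U')^*$, and set $u := \pi(w)$. Then
  $u \in U$ and $a - u \notin U^*$. By the choice of $a$, the complex $K^u$ is
  a cone. By Lemma~\ref{l:dual}, its subcomplex $K^{u-a}$ is void or acyclic.
  The complex $K^w$ for $U'$ is the union of $K^u$ with the cone over $K^{u-a}$
  from the new vertex. If $K^{u-a}$ is void, then $K^w = K^u$ is contractible.
  Otherwise $K^w$ is homotopy equivalent to the suspension of an acyclic
  complex. Such a suspension is simply connected and acyclic, hence
  contractible. Now apply Proposition~\ref{p:core}(iii) to $U'$.
\end{proof}

\subsection*{Thickening the core}

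An \emph{acyclic map} is a proper PL map all of whose fibers are acyclic. By
the Vietoris--Begle theorem \cite[\S6.9]{Spa66}, such a map $c$ induces an
isomorphism $H^*(O; \kk) \cong H^*(c^{-1}(O); \kk)$ for every open subset and
every closed subpolyhedron $O$ of its target. In particular, composites of
acyclic maps are acyclic. The next proof is a standard argument in PL topology.

\begin{proposition}
  \label{p:thick}
  Suppose that $W$ is contractible and $n \geq 3$. For $k := r+3$, there is an
  $L$-equivariant acyclic map $c \colon \RL \times [0,1]^k \to W$.
\end{proposition}

\begin{proof}
  Choose a linear splitting
  $\RR^n = \RL \times \RR^r \subset \RL \times \RR^k$. For a large cube
  $B \subset \RR^k$, the compact polyhedron $W/L$ lies in the interior of the
  $(n+3)$-manifold $P := (\RL/L) \times B$, with codimension at least $3$. The
  inclusion is a homotopy equivalence, because it lifts to an $L$-equivariant
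  map of contractible covers. Let $P_0$ be a regular neighborhood of $W/L$ in
  the interior of $P$, and let $P_1$ be the closure of $P \setminus P_0$.

  We check that $P_1$ is an $h$-cobordism from $\partial P_0$ to $\partial P$.
  The spaces $\partial P_0$ and $P_1$ are deformation retracts of the
  complements of $W/L$ in $P_0$ and $P$. By general position, they are
  connected and their fundamental groups map isomorphically to $\pi_1(P) = L$.
  The same is true of $\partial P$, since $k \geq 3$. In the universal covers,
  excision gives
  \[
    H_*(\widetilde{P}_1, \partial \widetilde{P}_0; \ZZ)
    \cong H_*(\widetilde{P}, \widetilde{P}_0; \ZZ) = 0 \, ,
  \]
  so $\partial P_0 \to P_1$ is a homotopy equivalence. Poincar\'e--Lefschetz
  duality with coefficients in $\ZZ[L]$ then shows that $\partial P \to P_1$ is
  one as well.

  By the $s$-cobordism theorem \cite[Chapter~6]{RS72}, a compact PL
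  $h$-cobordism of dimension at least $6$ is a product when the Whitehead group
  of its fundamental group vanishes. This group vanishes for free abelian
  groups \cite{BHS64}. Hence $P_1$ is a collar, and $P$ collapses to $P_0$,
  which collapses to $W/L$. Triangulate $P$ so that these collapses are
  simplicial.

  An elementary collapse removes a simplex and a free facet of it. Subdividing
  at the barycenter of the facet and sending that barycenter to the opposite
  vertex defines a PL retraction whose fibers are points and segments.
  Composing these retractions gives an acyclic retraction $P \to W/L$. Lift it
  to a retraction of the universal covers, and identify $B$ with $[0,1]^k$.
\end{proof}

A thickening realizes $M$ in two ways. The second relies on the duality in
Proposition~\ref{p:core}(ii).

\begin{lemma}
  \label{l:two}
  Let $B$ be a closed cube of dimension $m$ with interior $B^\circ$. Let
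  $c \colon \RL \times B \to W$ be any $L$-equivariant acyclic map, and use the
  stratification $\ceil{c}$. As graded $S$-modules,
  \begin{enumerate}
  \item[(i)] the homology of $F(\RL \times B)$ is $M$, concentrated in
    homological degree $0$, and
  \item[(ii)] the homology of $F(\RL \times B^\circ)$ is $M$, concentrated in
    homological degree $m$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $(\RL \times B)_{\leq u} = c^{-1}(W_{\leq u})$, so (i) follows from
  Proposition~\ref{p:core}(i) and Remark~\ref{r:graded}.

  For (ii), set $Z := \RL \times B^\circ$. The open subset
  $c^{-1}(W_{\geq u})$ of $\RL \times B$ is a manifold with boundary whose
  interior is $Z_{\geq u}$. By Proposition~\ref{p:core}(ii), the space
  $Z_{\geq u}$ is acyclic if $-u \in U^*$ and is empty otherwise. Poincar\'e
  duality gives $H^j_c(Z_{\geq u}; \kk) \cong H_{d+m-j}(Z_{\geq u}; \kk)$,
  compatibly with open inclusions and with translation by $L$.
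  Remark~\ref{r:graded} now shows that the cohomology of $\Hom_S(F(Z), S)$ is
  $M(U^*)$, concentrated in the top degree $d+m$. This complex is therefore a
  finite free resolution of $M(U^*)$. Dualizing again gives
  \[
    H_i\bigl(F(Z)\bigr) \cong \Ext_S^{d+m-i}\bigl(M(U^*), S\bigr) \, .
  \]
  By Lemma~\ref{l:dual}, this module is $M$ for $i = m$ and is zero otherwise.
\end{proof}

\section{The grid stratification}
\label{s:grid}

\noindent
In this section, we assemble the thickenings into a stratification for an
extension by $k^2$ variables. We keep the hypotheses of Section~\ref{s:core}
and fix an equivariant acyclic map $c \colon \RL \times [0,1]^k \to W$.

\subsection*{Construction}

Index the new variables by the square grid $\Lambda := \{1, \dotsc, k\}^2$.
Call a subset $J \subseteq \Lambda$ \emph{high} if it contains an entire row,
and \emph{low} otherwise. The construction rests on the following observation:
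\begin{equation}
  \label{e:grid}
  \begin{gathered}
    \text{if $J$ is low, then its complement $J^c$ meets every row;} \\
    \text{if $J$ is high, then $J$ meets every column.}
  \end{gathered}
\end{equation}
The half-open cube $Q := [-2,2)^\Lambda$ is the disjoint union of the
\emph{handles}
\[
  \Sigma_J := (0,2)^J \times [-2,0]^{J^c}
  \qquad \text{for $J \subseteq \Lambda$.}
\]
On a low handle, the closed directions will carry a closed thickening of $W$.
On a high handle, the open directions will carry an open thickening.

Define the PL map $z \colon Q \to [0,1]^k$ by
\[
  z_i(t) := \max \Bigl\{ 0, \;\; \max_j \, (-t_{ij}) - 1, \;\;
  \max_j \, t_{ji} - 1 \Bigr\} \, ,
\]
and partition $Q$ into the three sets
\begin{align*}
  Q_- &:= \{t \mid \text{$t$ lies in a low handle and some
    $t_\alpha \geq 1$}\} \, , \\
  Q_+ &:= \{t \mid \text{$t$ lies in a high handle and some
    $t_\alpha < -1$}\} \, , \\
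  Q_0 &:= Q \setminus (Q_- \cup Q_+) \, .
\end{align*}
The high handles consist of the matrices with a strictly positive row, so their
union is open. Hence $Q_-$ is closed in $Q$ and $Q_+$ is open in $Q$. Since $c$
is equivariant, there is a vector $b \in \NN^n$ such that
$\ceil{p} - b \leq \ceil{c(p,s)} \leq \ceil{p} + b$ for all $p$ and $s$. Define
$\phi \colon \RL \times Q \to \ZZ^n$ by
\[
  \phi(p,t) :=
  \begin{cases}
    \ceil{p} - b & \text{if $t \in Q_-$,} \\
    \ceil{c(p, z(t))} & \text{if $t \in Q_0$,} \\
    \ceil{p} + b & \text{if $t \in Q_+$.}
  \end{cases}
\]

For each $\alpha \in \Lambda$, choose any $a_\alpha \in \NN^n$ with
$a_\alpha \geq 2b$. Let $U'$, $L'$, and $S'$ be the resulting extension,
lattice, and polynomial ring. With $v_\alpha := (-a_\alpha, e_\alpha)$, we have
$L' = L \oplus \bigoplus_\alpha \ZZ v_\alpha$. Identify
$\RL \times \RR^\Lambda$ with $L'_\RR$ by
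$(p,t) \mapsto (p,0) + \frac14 \sum_\alpha t_\alpha v_\alpha$, so that
$v_\alpha$ acts by adding $4$ to $t_\alpha$.

\begin{definition}
  The \emph{grid stratification} is the map
  $\psi \colon L'_\RR \to \ZZ^n \times \ZZ^\Lambda$ given by
  \[
    \psi(p, t + 4j) := \bigl( \phi(p,t), \ceil{t/4} \bigr)
    + \sum_{\alpha \in \Lambda} j_\alpha v_\alpha
    \qquad \text{for $p \in \RL$, $t \in Q$, and $j \in \ZZ^\Lambda$.}
  \]
\end{definition}

\begin{lemma}
  The map $\psi$ is a compatible stratification on a triangulation of $L'_\RR$.
\end{lemma}

\begin{proof}
  The map is $L'$-equivariant by construction. As $c$ and $z$ are PL, there is
  an $L'$-equivariant triangulation in which each level set of $\psi$, each
  $\RL \times \Sigma_J$, and each $\RL \times Q_\pm$ is a union of open
  simplices. It remains to prove continuity.

  We first treat $\phi$ on $\RL \times Q$. Each of the three formulas defining
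  $\phi$ is continuous on all of $\RL \times Q$, and they are listed in
  increasing order. As $Q_-$ is closed and $Q_+$ is open, points near $(p,t)$
  use the same formula as $(p,t)$ or a later one. Hence $\phi$ is continuous.

  The $\Lambda$-coordinates of $\psi(p,t)$ are $\ceil{t/4}$ for every
  $t \in \RR^\Lambda$, so they are continuous. For the other coordinates, let
  $t \in Q$. A point near $(p, t+4j)$ has the form $(p', t'+4j')$ with
  $t' \in Q$, $j' \leq j$, and $\ceil{p'} \geq \ceil{p}$. If $j' = j$, the
  continuity of $\phi$ applies. If $j' \neq j$, then $a_\alpha \geq 2b$ gives
  \[
    \phi(p',t') - \sum_\alpha j'_\alpha a_\alpha
    \; \geq \; \ceil{p} - b + 2b - \sum_\alpha j_\alpha a_\alpha
    \; \geq \; \phi(p,t) - \sum_\alpha j_\alpha a_\alpha \, . \qedhere
  \]
\end{proof}

\subsection*{Exactness}

Each handle contributes exactly one copy of $M$.

\begin{lemma}
  \label{l:handle}
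  For every $J \subseteq \Lambda$, the homology of the $S$-complex
  $F(\RL \times \Sigma_J)$ defined by $\phi$ is $M$, concentrated in
  homological degree $|J|$.
\end{lemma}

\begin{proof}
  Split the handle into $\Sigma' := \Sigma_J \cap Q_0$ and
  $\Sigma'' := \Sigma_J \setminus Q_0$. Explicitly,
  \begin{align*}
    \Sigma' &= (0,1)^J \times [-2,0]^{J^c},
    & \Sigma'' &= \bigl( (0,2)^J \setminus (0,1)^J \bigr) \times [-2,0]^{J^c}
    && \text{for low $J$,} \\
    \Sigma' &= (0,2)^J \times [-1,0]^{J^c},
    & \Sigma'' &= (0,2)^J \times
      \bigl( [-2,0]^{J^c} \setminus [-1,0]^{J^c} \bigr)
    && \text{for high $J$.}
  \end{align*}
  Restriction from an open cube to an open subcube, and inclusion of a closed
  subcube in a closed cube, induce isomorphisms in Borel--Moore homology. Hence
  $H_*^{\mathrm{BM}}(\Sigma''; \kk) = 0$ in both cases. On
  $\RL \times \Sigma''$ the map $\phi$ does not depend on $t$, so
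  $F(\RL \times \Sigma'')$ is exact by \eqref{e:kunneth}. One of $\Sigma'$ and
  $\Sigma''$ is closed in $\Sigma_J$, so their complexes form a short exact
  sequence with $F(\RL \times \Sigma_J)$ in the middle. It therefore suffices
  to compute the homology of $F(\RL \times \Sigma')$.

  For a nonempty finite set $H$, consider the map
  \[
    \mu_H \colon [0,2]^H \to [0,1] \, , \qquad
    \mu_H(s) := \max \bigl\{ 0, \; \max_{h \in H} s_h - 1 \bigr\} \, .
  \]
  Its fiber over $\zeta$ is star-shaped about the point with all coordinates
  equal to $1 + \zeta$. So $\mu_H$ is acyclic, as is any product of such maps.

  Suppose that $J$ is low. On $\Sigma'$ all entries of $t$ are less than $1$.
  Thus $z_i(t) = \mu_H(-t_H)$, where $H$ is the intersection of $J^c$ with the
  $i$th row. These sets $H$ partition $J^c$ and are nonempty by \eqref{e:grid}.
  Hence $c(p, z(t))$ does not depend on $t_J$ and defines an equivariant
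  acyclic map $\RL \times [-2,0]^{J^c} \to W$. Lemma~\ref{l:two}(i) gives $M$
  in homological degree $0$. By \eqref{e:kunneth}, the factor $(0,1)^J$ shifts
  it to degree $|J|$.

  Suppose that $J$ is high. On $\Sigma'$ all entries of $t$ are at least $-1$.
  Thus $z_i(t) = \mu_H(t_H)$, where $H$ is the intersection of $J$ with the
  $i$th column. These sets $H$ partition $J$ and are nonempty by
  \eqref{e:grid}. Hence $c(p, z(t))$ does not depend on $t_{J^c}$ and extends
  to an equivariant acyclic map $\RL \times [0,2]^J \to W$.
  Lemma~\ref{l:two}(ii) gives $M$ in homological degree $|J|$. By
  \eqref{e:kunneth}, the factor $[-1,0]^{J^c}$ has no effect.
\end{proof}

These copies of $M$ fit together into a Koszul complex.

\begin{theorem}
  \label{t:grid}
  For the grid stratification $\psi$, the complex $F_\psi \otimes_{S'[L']} S'$
  is a graded free resolution of $M(U')$ over every field.
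\end{theorem}

\begin{proof}
  Set $F' := F_\psi \otimes_{S'[L']} S'$. Let $X_q \subseteq L'_\RR$ be the
  closed set on which at most $q$ of the coordinates $t_\alpha$ lie in
  $(0,2) + 4\ZZ$. The components of $X_q \setminus X_{q-1}$ are the
  $L'$-translates of the sets $\RL \times \Sigma_J$ with $|J| = q$. On
  $\RL \times \Sigma_J$ we have $\psi = (\phi, e_J)$. Hence the sets $X_q$
  filter $F'$, and the $q$th subquotient is the direct sum over $|J| = q$ of
  the complexes $F(\RL \times \Sigma_J) \otimes_S S'$, each twisted by the
  degree of $y^J := \prod_{\alpha \in J} y_\alpha$. By Lemma~\ref{l:handle},
  this subquotient has homology only in homological degree $q$, where it is
  \[
    D_q := \bigoplus_{|J| = q} H_q\bigl( F(\RL \times \Sigma_J) \bigr)
    \otimes_S S' \, .
  \]
  The spectral sequence of the filtration has a single row. Thus $F'$ has the
  same homology as the complex $D$ formed by the modules $D_q$ and the
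  connecting maps.

  To identify $D$, tensor with the Laurent polynomial ring $R'$ in all of the
  variables. Dividing each generator $[\sigma]$ by the monomial with exponent
  $\psi(\sigma)$ gives an isomorphism of filtered complexes
  \[
    F' \otimes_{S'} R' \cong C_*(L'_\RR; \kk) \otimes_{\kk[L']} R' \, ,
  \]
  in which translating a chain by $v \in L'$ multiplies it by the monomial with
  exponent $-v$. The ring $R'$ is free over $\kk[L']$, so
  $D_q \otimes_{S'} R' \cong H_q(X_q, X_{q-1}; \kk) \otimes_{\kk[L']} R'$. The
  lattice $L$ acts trivially on $H_q(X_q, X_{q-1}; \kk)$. A basis of this space
  is given by the translates under $\bigoplus_\alpha \ZZ v_\alpha$ of the
  classes $f_J$ of the cubes $\{0\} \times [0,2]^J \times \{0\}^{J^c}$.
  Therefore
  \[
    D_q \otimes_{S'} R' = \bigoplus_{|J| = q} \kk[\Gamma][y^{\pm 1}] \, f_J
    \, , \qquad
    \partial f_J = \sum_{\alpha \in J} \pm \bigl( x^{a_\alpha} y_\alpha^{-1} - 1
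    \bigr) f_{J \setminus \{\alpha\}} \, ,
  \]
  with the usual signs for the boundary of a cube. In the basis
  $g_J := y^J f_J$, this is the Koszul complex on the binomials
  $x^{a_\alpha} - y_\alpha$.

  The variables are nonzerodivisors on $M \otimes_S S'$, so $D$ embeds in this
  localization. Because $\psi = (\phi, e_J)$ on $\RL \times \Sigma_J$, the
  embedding sends $H_q(F(\RL \times \Sigma_J)) \cong M$ into
  $\kk[\Gamma] \, g_J$ through a degree-preserving injection
  $M \to \kk[\Gamma]$. Every graded piece of $\kk[\Gamma]$ is one-dimensional,
  so the image is exactly $M \, g_J$. Consequently, $D$ is the Koszul complex
  on the binomials $x^{a_\alpha} - y_\alpha$ with coefficients in
  $M \otimes_S S'$. These binomials form a regular sequence on
  $M \otimes_S S'$, and the quotient is $M(U')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Clearly (c) implies (b). Suppose that an extension $U'$ by $N$ variables is
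  toroidal. The $S'$-module $M(U')$ has codimension $d+N$ and a free resolution
  of length $d+N$, so it is Cohen--Macaulay. Since $M(U')$ and $M(U)$ are the
  same module over $S'/I_{L'} \cong S/I_L$, condition (b) implies (a).

  Assume (a). By Lemma~\ref{l:pos}, we may suppose that $L$ is positive. If
  $r \leq 2$, the pointed cone $C$ is simplicial and Corollary~\ref{c:simp}
  shows that $U$ is toroidal. Otherwise $n \geq 3$. By Lemma~\ref{l:one}, an
  extension by one variable has a contractible core, and its lattice is still
  positive of corank $r$. Proposition~\ref{p:thick} supplies the map $c$ with
  $k = r+3$. By Theorem~\ref{t:grid}, a further extension by $k^2$ variables is
  toroidal. An extension of an extension is an extension, so (c) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
  The stated resolutions have length equal to the codimension, so their
  existence makes $\kk[A]$ Cohen--Macaulay. For the converse, choose a finite
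  generating set of $A$ with lattice of relations $L$, and apply
  Theorem~\ref{t:main} to $L + \NN^n$. The vectors $a$ and $a_\alpha$ in the
  proof need only be sufficiently large. We may therefore choose them so that
  the corresponding elements of $A$ differ from one another and from the
  original generators. Let $\mathcal{G}_0$ be the enlarged generating set. Each
  finite set $\mathcal{G}_0 \subseteq \mathcal{G} \subseteq A$ defines a
  further extension, which is toroidal by Lemma~\ref{l:more}.
\end{proof}

\end{document}
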